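# Recurrence in the homology cover, rotation sets, and mixing lifts of surface homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tal proved that if an orbit of a lifted torus homeomorphism accumulates on all its integer translates, then 0 is interior to the rotation set. We show that two independent translates suffice, and that $2g$ suffice on a closed surface of genus $g$. More precisely, every homology class in the group generated by the accumulated translates is the class of a periodic orbit, whatever the rank of that group. We also prove, in every genus, that transitivity on the homology cover is equivalent to topological mixing on the universal cover, and we characterize both by the rotation set.

## 1. Introduction

Let $S$ be a closed connected oriented surface of genus $g\ge1$, and put $H=H_1(S;\mathbb Z)$. Let $f$ be a homeomorphism of $S$, together with an isotopy from the identity to $f$. The isotopy determines a lift $\tilde f$ to the universal cover $\tilde S$. It also determines a lift $\hat f$ to the homology (universal abelian) cover $\hat S$, whose deck group is $H$. On the torus $\hat S=\tilde S=\mathbb R^2$, and every lift arises in this way.

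The *rotation set* $\operatorname{rot}(f)\subset H_1(S;\mathbb R)$ is the compact convex set of rotation vectors of invariant probability measures. On the torus it is the Misiurewicz–Ziemian rotation set of $\tilde f$. If $\hat f^n(\hat z)=\hat z+w$ with $n\geq 1$, we say that $w$ is *realized* by the periodic point $z$. The rotation vector of $z$ is then $w/n$. *Transitive* means having a dense forward orbit.

### Previous results

On the torus, the following is known.

- Tal [Ta] proved that if $\hat x+\mathbb Z^2\subset\omega(\hat x)$ for some $\hat x$ (Property T), then $0\in\operatorname{int}\operatorname{rot}(f)$.
- Guelman, Koropecki and Tal [GKT] proved that if $f$ is transitive and $0\in\operatorname{int}\operatorname{rot}(f)$, then $\tilde f$ is transitive.
- Le Calvez and Tal [LT1] proved Boyland's conjecture, which motivated [Ta]. That theorem assumes that the rotation set has interior.

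In higher genus, Boyland [Bo] characterized transitivity on $\hat S$ for maps that are themselves pseudo-Anosov relative to a finite set. Addas-Zanata and Jacoia [AJ] studied $\tilde f$ assuming a "fully essential system" of periodic orbits. Lellouch [Le] and Guihéneuf [Gu] developed the theory of homeomorphisms with large rotation set. García-Sassi and Tal [GT] showed that if the ergodic rotation set has interior, then $f$ has a monotone factor that is mixing on $S$.

### New results

For $x\in S$ with lift $\hat x\in\hat S$, let
$$\Sigma(x)=\{v\in H:\ \hat x+v\in\omega(\hat x)\},$$
and let $\Lambda(x)$ be the subgroup generated by $\Sigma(x)$. Property T says that $\Sigma(x)=H$ for some $x$.

**Theorem A.** *Suppose that $\Lambda(x)\neq0$. Then:*

1. *$f$ has a topological horseshoe in the sense of [LT2], and hence positive entropy;*
2. *every $w\in\Lambda(x)$ is realized by a periodic point;*
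3. *every sufficiently small vector of $\Lambda(x)\otimes\mathbb Q$ is the rotation vector of a periodic point.*

*In particular, if $\Sigma(x)$ contains $2g$ linearly independent classes, then $0\in\operatorname{int}\operatorname{rot}(f)$.*

This strengthens Tal's theorem already on the torus. For instance, it is enough that $\omega(\hat x)$ contain $\hat x+(1,0)$ and $\hat x+(0,1)$; nothing is assumed about the opposite directions. The theorem also gives information from a single translate, and it holds in every genus.

**Theorem B.** *The following are equivalent:*

1. *$\tilde f$ is topologically mixing on $\tilde S$;*
2. *$\tilde f$ is transitive;*
3. *$\hat f$ is transitive;*
4. *$f$ is transitive and $0\in\operatorname{int}\operatorname{rot}(f)$.*

For $g=1$, the equivalence of (2), (3) and (4) is due to [Ta] and [GKT]. To my knowledge Theorem B is new for every $g\ge2$. It requires no smoothness, area preservation or pseudo-Anosov structure.

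Two examples show the limits of Theorem A.

- One translate does not give interior on the torus. Take a homeomorphism of the closed annulus with transitive lift [AP], embed the annulus essentially in $\mathbb T^2$, and extend the map. The rotation set lies in a line.
- The homology cover cannot be replaced by an arbitrary abelian cover. There are transitive skew products $(s,t)\mapsto(s+\alpha,t+h(s))$ of $\mathbb T\times\mathbb R$ with $\alpha$ irrational [GH, Ch. 14]. They cover torus maps without periodic points.

The proofs use the forcing theory of Le Calvez and Tal. The main new ingredients are a homological Poincaré–Bendixson theorem (Proposition 2; compare the theorem for the sphere in [LT1]) and a convexity argument in Section 5.

## 2. Background

### Transverse foliations

By [BCL], the given isotopy is homotopic to a maximal isotopy $I$. Let $M$ be a component of $S\setminus\operatorname{Fix}(I)$; it is $f$-invariant. Let $D$ be its universal cover, $G$ the deck group, and $F:D\to D$ the lift determined by $I$. The map $F$ commutes with $G$. For $T\in G$, write $[T]\in H$ for its homology class in $S$. If $F^nz=Tz$ with $n\ge1$, then the projection of $z$ realizes $[T]$.

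By [LC], $M$ carries an oriented foliation with the following properties. Each lifted leaf $\phi\subset D$ is a line with open sides $R(\phi)$ and $L(\phi)$, and
$$F(\overline{L(\phi)})\subset L(\phi),\qquad F^{-1}(\overline{R(\phi)})\subset R(\phi).$$
Each $z\in D$ is joined to $Fz$ by a *transverse* path, that is, a path locally crossing the leaves from right to left. Concatenating these paths along the orbit gives the *trajectory* of $z$.

We use the following standard facts and definitions from [LT1].

A transverse path in $D$ meets each leaf at most once. Two such paths are *equivalent* if they meet the same leaves. If a transverse path joins two distinct leaves, then any point of the first is joined to any point of the second by an equivalent path.

Let $\psi,\chi,\chi'$ be leaves, none separating the other two. We say that $\chi$ is *below* $\chi'$ relative to $\psi$ if disjoint arcs from $\psi$ to $\chi$ and to $\chi'$, meeting these leaves only at their ends, leave $\psi$ in that order. This relation is antisymmetric and transitive. It does not change when $\psi$ moves along a transverse path through leaves that keep $\chi\cup\chi'$ on the same side.

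Two transverse paths $\alpha,\alpha'$ in $D$ *cross* (intersect $\mathcal F$-transversally) if they meet leaves $a,\psi,b$ and $a',\psi,b'$ respectively, in these orders, such that relative to $\psi$ the leaf $a$ is below $a'$ and $b$ is above $b'$, or vice versa. Crossing paths have a common point. Crossing is preserved by equivalence and by extending the paths.

A path is *admissible of order $n$* if it is equivalent to the trajectory from some $z$ to $F^nz$.

### Results used

**(F1)** [LT1, Proposition 20]. If admissible paths of orders $n$ and $n'$ cross, then the path that follows the first up to a common point, and then follows the second, is admissible of order $n+n'$.

**(F2)** [LT2, Theorems M and N]. Suppose that $\gamma$ is admissible of order $r$ and crosses $W\gamma$ at $\gamma(t)=W\gamma(s)$, where $W\in G$ and $s<t$. Then $f$ has a topological horseshoe. Moreover, for each reduced fraction $p/q\in(0,1]$ there is $z\in D$ with $F^{qr}z=W^pz$, whose trajectory is equivalent to $\prod_{k\in\mathbb Z}W^k(\gamma|_{[s,t]})$.

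**(F3)** If $g=1$, every rational vector in $\operatorname{int}\operatorname{rot}(f)$ is the rotation vector of a periodic point, and $\tilde f$ has a fixed point if $0$ is such a vector [Fr]. If $g\ge2$, and $\rho,\rho'$ are rotation vectors of ergodic measures with nonzero intersection number, then $\rho$ is a limit of rotation vectors of periodic points [Le]; see also [GM, Theorem 8].

## 3. A homological Poincaré–Bendixson theorem

The first lemma is the standard dual function argument, as in [LT1].

**Lemma 1.** *Let $\Gamma$ be a finite family of transverse loops in $M$, with repetitions allowed, whose total class in $H$ is zero. There is a bounded locally constant function $\delta:S\setminus\Gamma\to\mathbb Z$ which, along every leaf, increases by one at each intersection with $\Gamma$, counted with multiplicity. Consequently each leaf meets $\Gamma$ finitely many times, and no leaf meeting $\Gamma$ is closed.*

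*Proof.* Let $\delta(z)$ be the intersection number of $\Gamma$ with a path from a base point to $z$, with the appropriate sign. It is well defined because $[\Gamma]=0$.

Each point of $\Gamma$ lies in a flow box, with vertical leaves oriented upwards, in which $\Gamma$ consists of the graphs of finitely many continuous functions $u_1,\dots,u_r$. In this box
$$\delta(s,t)=d+\#\{i:u_i(s)<t\}\tag{1}$$
for a constant $d$. So $\delta$ has the stated jumps, and it is bounded by compactness. The last sentence follows. ∎

**Proposition 2.** *Let $\alpha_1,\dots,\alpha_m:[0,1]\to M$ be transverse paths that begin and end at the same point $y$, with $\sum_i[\alpha_i]=0$ in $H$. Suppose that no lift of an $\alpha_i$ crosses a lift of an $\alpha_j$, where $i=j$ is allowed. Then $[\alpha_i]=0$ for every $i$.*

*Proof.* Let $\Gamma$ be the family of the $\alpha_i$, let $\delta$ be given by Lemma 1, and let $\phi$ be the leaf of $y$. Cut the $\alpha_i$ at all their visits to $\phi$. This gives finitely many *strands* $e_1,\dots,e_k$, each meeting $\phi$ exactly at its ends.

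Closing a strand $e$ by a segment of $\phi$ defines a class $[e]\in H$. Since $\phi$ is not closed, each $[\alpha_i]$ is the sum of the classes of its strands. So it suffices to show that every strand has class zero.

**Step 1: level curves.** For $j\in\mathbb Z$, let $S_j$ be the closure of $\{\delta\ge j\}$, and let $C_j$ be its frontier. In a flow box as in (1), $C_j$ is the graph of the pointwise $(j-d)$-th smallest of the $u_i$ if $d<j\le d+r$, and is empty otherwise. Hence $S_j$ is a compact subsurface with boundary $C_j$.

For a leaf $\psi$, let $\delta_-(\psi)$ and $\delta_+(\psi)$ be the minimum and maximum of $\delta$ on $\psi\setminus\Gamma$. Then $\psi$ meets $\Gamma$ exactly $\delta_+(\psi)-\delta_-(\psi)$ times. It meets $C_j$ exactly once if $\delta_-(\psi)<j\le\delta_+(\psi)$, and otherwise not at all.

**Step 2: ordering the strands.** Let $P$ be the disjoint union of the closed parameter intervals of the strands. Partition $P$ into *fibres* as follows. The $k$ initial parameters form one fibre, and the $k$ terminal parameters form another. Two interior parameters are in the same fibre when their images lie on the same leaf. A fibre over a leaf $\psi$ has $\delta_+(\psi)-\delta_-(\psi)$ elements.

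Fix a lift $\tilde\psi$ of $\psi$. The elements of a fibre over $\psi$ determine distinct lifted strands meeting $\tilde\psi$. No lifted strand meets a lift of $\phi$ in its interior. Therefore, if two of these lifted strands have different terminal leaves, one of those leaves is below the other relative to $\tilde\psi$. The same holds for initial leaves.

Order the fibre lexicographically: first by terminal leaf, then by initial leaf, then by the index of the strand. This order is total, because $\phi$ is not closed, so distinct lifts of one strand have distinct terminal leaves. It does not depend on the lift $\tilde\psi$. Since lifted strands do not cross, it has the following property:

> $(*)$ If the terminal leaf of $\beta$ is below that of $\alpha$, or the initial leaf of $\beta$ is below that of $\alpha$, then $\beta$ precedes $\alpha$.

For $t\in P$ lying over the leaf $\psi$, define its *level* by
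$$\lambda(t)=\delta_-(\psi)+\operatorname{rank}(t),$$
where ranks in a fibre are counted from 1. Thus $\lambda$ maps each fibre over $\psi$ bijectively onto the set of integers in $(\delta_-(\psi),\delta_+(\psi)]$.

**Step 3: $\lambda$ is locally constant.** Fix $t\in P$, lying over $\psi$. Take a compact segment of $\psi$ whose interior contains $\psi\cap\Gamma$, and thicken it to a closed flow box $Q$. Choose $Q$ so thin that:

- $\Gamma\cap Q$ consists exactly of the graphs through the intersections of $\Gamma$ with $\psi$;
- these graphs miss the top and bottom of $Q$;
- these graphs do not meet $\phi$, except possibly on the central segment.

Let $t'\ne t$ be close to $t$ in $P$, lying over the leaf $\psi'$. Choose compatible lifts $\tilde Q,\tilde\psi,\tilde\psi'$, and let $\alpha$ be the lifted strand corresponding to $t$ and $t'$. The lifted strands that meet $\tilde\psi'$ inside $\tilde Q$ are exactly those of the fibre of $t$. They are ordered in the same way at $\tilde\psi$ and at $\tilde\psi'$.

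Now let $\beta$ be a lifted strand meeting $\tilde\psi'$ below $\tilde Q$. A lifted strand that meets $\tilde Q$ either meets $\tilde\psi'$ inside $\tilde Q$, or has an endpoint on $\tilde\psi$ and misses $\tilde\psi'$. So $\beta$ misses $\tilde Q$, and hence it also misses $\tilde\psi$.

Suppose that $\tilde\psi$ is on the left of $\tilde\psi'$. After meeting $\tilde\psi'$, the path $\alpha$ stays in $\tilde Q\cup L(\tilde\psi)$, while $\beta$ stays in $R(\tilde\psi)\setminus\tilde Q$. These are disjoint arcs ending on different leaves, so the terminal leaf of $\beta$ is below that of $\alpha$. If $\tilde\psi$ is on the right of $\tilde\psi'$, the same argument applies to the initial leaves. In both cases $\beta$ precedes $\alpha$, by $(*)$. Likewise, every lifted strand meeting $\tilde\psi'$ above $\tilde Q$ follows $\alpha$.

Let $b$ be the number of lifted strands meeting $\tilde\psi'$ below $\tilde Q$. We have shown that $\operatorname{rank}(t')=\operatorname{rank}(t)+b$. Evaluating $\delta$ on the bottom of $Q$ gives $\delta_-(\psi')+b=\delta_-(\psi)$. Hence $\lambda(t')=\lambda(t)$.

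**Step 4: conclusion.** By Step 3, each strand has a constant level. Different strands have different levels, because their initial parameters lie in one fibre.

Let $e$ be a strand of level $j$. Slide each point of $e$ along its leaf to the unique point of $C_j$ on that leaf. The flow boxes of Step 3 show that this operation is continuous, also when performed in $D$. Both ends of $e$ go to the point $C_j\cap\phi$. We obtain a loop $e'$ in $C_j$ with $[e']=[e]$.

If a leaf $\psi\neq\phi$ meets $C_j$, then exactly one parameter over $\psi$ has level $j$, and this parameter belongs to $e$. So $e'$ traverses all of $C_j$ exactly once. Thus $C_j=\partial S_j$ is a single circle, and $[e]=\pm[\partial S_j]=0$. ∎

## 4. A closing lemma and the proof of Theorem A

Let $x\in M$, and let $\tilde x\in D$ be a lift. For an open disc $U\subset M$ containing $x$, let $\tilde U$ be the lift containing $\tilde x$. A *return* to $U$ is a triple $(z,n,T)$ such that $z\in\tilde U$ projects into the orbit of $x$, $n\ge1$, $T\in G$, and $F^nz\in T\tilde U$. Its *class* is $[T]$.

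**Lemma 3.** *Suppose that $x$ is not periodic and that the trajectory of $\tilde x$ crosses one of its $G$-translates. Then there are $J\in G$, $\ell\geq1$ and a disc $U\ni x$ with the following property.*

*Given returns $(z_i,n_i,T_i)$ to $U$ and signs $\epsilon_i=\pm1$, for $1\le i\le m$, put*
$$W=T_1J^{\epsilon_1}\cdots T_mJ^{\epsilon_m},\qquad r=\sum_i(n_i+2\ell).$$
*Then $f$ has a horseshoe, and for each reduced $p/q\in(0,1]$ there is $z$ with $F^{qr}z=W^pz$. When $m=1$, we may take $z$ so that its trajectory meets every leaf separating $F^\ell z_1$ from $F^{n_1-\ell}z_1$.*

*Proof.* Choose a compact subpath $A$ of the trajectory of $\tilde x$, and $J\in G$, such that $A$ crosses $JA$. Then $A$ also crosses $J^{-1}A$. Let $a$ and $b$ be the first and last leaves of $A$. Choose $\ell$ and $U$ so that
$$F^{-\ell}\tilde U\subset R(a),\qquad F^\ell\tilde U\subset L(b).$$
Since $x$ is not periodic, we may shrink $U$ so that every return has $n>2\ell$.

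Call a transverse path a *$T$-path* if it contains $A$ and, strictly later, $TA$. For a return $(z,n,T)$, the trajectory from $F^{-\ell}z$ to $F^{n+\ell}z$ meets $a,b,Ta,Tb$ in this order. So there is a $T$-path that is admissible of order $n+2\ell$.

Let $\gamma$ be an admissible $T$-path and $\gamma'$ an admissible $T'$-path. For $\epsilon=\pm1$, the paths $\gamma$ and $TJ^\epsilon\gamma'$ cross at a point of $TA\cap TJ^\epsilon A$. Switching at that point gives a $TJ^\epsilon T'$-path. By (F1) it is admissible, and its order is the sum of the two orders.

By induction there is an admissible $V$-path $\gamma$ of order $r$, where $V=WJ^{-\epsilon_m}$. Since $VA$ crosses $WA$, the paths $\gamma$ and $W\gamma$ cross at a point $\gamma(t)=W\gamma(s)$, with $\gamma(s)\in A$ and $\gamma(t)\in VA$. In particular $s<t$, so (F2) applies.

The path $\gamma|_{[s,t]}$ meets every leaf between $b$ and $Va$. With the description of the trajectory in (F2), this gives the last assertion. ∎

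**Proof of Theorem A.** Let $v\in\Sigma(x)$. The set $\omega(\hat x)$ is closed and invariant, so it contains $\omega(\hat x+v)=\omega(\hat x)+v$. Hence it contains $\hat x+kv$ for every $k\ge1$.

Taking $v\ne0$, we see that $\omega(\hat x)$ is infinite. A lift of a periodic point has finite or empty $\omega$-limit set, so $x$ is not periodic. Let $M$ be the component of $S\setminus\operatorname{Fix}(I)$ containing $x$.

The orbit of $\hat x$ comes arbitrarily close to both $\hat x+v$ and $\hat x+2v$ at arbitrarily large times. Therefore:

> For every disc $U\ni x$ and every $v\in\Sigma(x)$, there are returns to $U$ of each of the classes $v$, $-v$ and $0$.

Let $\phi$ be the leaf through $\tilde x$. Choose a disc $U_0\ni x$ with
$$f(U_0)\cap U_0=\emptyset,\qquad F^{-1}\tilde U_0\subset R(\phi),\qquad F\tilde U_0\subset L(\phi).$$
A return $(z,n,T)$ to $U_0$ has $n\ge2$. The trajectory of $z$ meets $\phi$ before time 1 and meets $T\phi$ after time $n-1$. So it has a subpath equivalent to a transverse path from $\tilde x$ to $T\tilde x$.

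Apply this to returns of classes $v\neq 0$ and $-v$. We get two transverse loops based at $x$ whose classes are nonzero and have sum zero. By Proposition 2, two of their lifts cross. Each of these lifts is equivalent to a subpath of a translate of the trajectory of $\tilde x$. So Lemma 3 applies, and (1) follows.

Let $U$ be given by Lemma 3. Choose $v_1,\dots,v_d\in\Sigma(x)$ generating $\Lambda(x)$. Fix one return to $U$ of each of the classes $\pm v_1,\dots,\pm v_d,0$, and fix a norm on $H_1(S;\mathbb R)$.

Every $w\in\Lambda(x)$ is a sum of a positive even number $m$ of these classes, since we can adjust the parity with the class 0. For $w\ne0$ we can take $m\le c\|w\|$, with $c$ independent of $w$. Apply Lemma 3 with alternating signs. The contributions of $J$ cancel in homology, so $[W]=w$. Taking $p=q=1$ proves (2).

For $w\neq0$ we also have $r\le c'\|w\|$, with $c'$ independent of $w$. Let $u\in\Lambda(x)\otimes\mathbb Q$ satisfy $0<\|u\|\le1/c'$. Write $u=w/k$ with $w\in\Lambda(x)$ and $k$ a positive integer. Then $r/k\le1$, so we may take $p/q=r/k$. The resulting periodic point has rotation vector $pw/(qr)=u$. The case $u=0$ is contained in (2). This proves (3).

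The final assertion follows from (3) and the convexity of $\operatorname{rot}(f)$. ∎

## 5. Proof of Theorem B

The implications (1)⇒(2)⇒(3) are immediate, and (3)⇒(4) follows from Theorem A. For the rest of the paper we assume (4) and prove (1).

The components of $S\setminus\operatorname{Fix}(I)$ are open and invariant. By transitivity there is only one, $M$, and it is dense. If $g=1$ then $M\ne S$, because $\tilde f$ has a fixed point by (F3), whereas $F$ has none. So in every genus $M$ carries a complete hyperbolic metric.

Identify $D$ with the Klein disc, so that $G$ is a torsion-free Fuchsian group. From now on, closures and Euclidean convex hulls are taken in the closed disc $\overline D$.

### 5.1. A system of closed geodesics

There are finitely many periodic points, with nonzero rotation vectors, such that 0 is interior to the convex hull of those vectors. For $g=1$ this is immediate from (F3). For $g\ge2$, the set $\operatorname{rot}(f)$ is the convex hull of the ergodic rotation vectors. Choose finitely many nonzero ergodic vectors with 0 interior to their hull. They span $H_1(S;\mathbb R)$, so each has nonzero intersection number with another one. Now approximate them using (F3).

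Lift these periodic points to $z_i\in D$, with $F^{n_i}z_i=T_iz_i$. Each $[T_i]$ has nonzero intersection number with some $[T_j]$. A loop representing a parabolic element can be pushed off any compact subset of $M$, so every $T_i$ is hyperbolic. Let $c_i\subset M$ be the corresponding oriented closed geodesic. Then:

- **(S1)** the classes $[c_i]$ span $H_1(S;\mathbb R)$, and $\sum k_i[c_i]=0$ for some positive integers $k_i$;
- **(S2)** each $c_i$ meets some $c_j$ transversally.

A *system* is any finite family of periodic orbits with hyperbolic $T_i$ that satisfies (S1) and (S2). Its *axes* are the oriented lifts of the $c_i$ to $D$. An axis $\beta$ goes from its *source* $\beta^-\in\partial D$ to its *sink* $\beta^+\in\partial D$.

Choose the trajectory of $z_i$ to be $T_i$-invariant. It is then a line with the same endpoints as the axis of $T_i$. In particular, for every axis $\beta$ some $F$-orbit goes from $\beta^-$ to $\beta^+$.

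A *trap* at a sink $u$ is a connected open set $N\subset D$ that satisfies $F(N)\subset N$ and contains the intersection of $D$ with a neighbourhood of $u$ in $\overline D$. A trap at a source is defined in the same way, using $F^{-1}$.

**Lemma 4.** *Every sink has arbitrarily small traps of the form $L(b)$, and every source has arbitrarily small traps of the form $R(a)$, where $a,b$ are leaves. No point is both a source and a sink.*

*Proof.* Let $\beta$ be an axis, with corresponding $T$-invariant trajectory $\gamma$. By (S2), there is a trajectory $\gamma'$ of the system whose axis meets $\beta$ transversally. It divides $D$ into two sides $E^-$ and $E^+$, adjacent to $\beta^-$ and $\beta^+$ respectively.

Let $b$ be a leaf meeting $\gamma$. By (S1) and Lemma 1, $b$ meets only finitely many of the lines $T^k\gamma'$. If $y\in\gamma\cap\gamma'$, then $T^{-k}y\in R(b)$ and $T^ky\in L(b)$ for large $k$. So for large $k$,
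$$T^{-k}\gamma'\subset R(b),\qquad T^k\gamma'\subset L(b).$$
The connected sets $L(b)$ and $D\setminus L(b)$ contain the forward and backward ends of $\gamma$ respectively. It follows that
$$T^kE^+\subset L(b)\subset T^{-k}E^+.$$
Hence the sets $L(T^nb)$ are traps at $\beta^+$, and they shrink to $\beta^+$ as $n\to+\infty$. Sources are treated in the same way.

Finally, every sink is the limit of a forward orbit. A source is not, because no forward orbit enters a trap at a source from outside. ∎

Transitivity will be used through the following observation.

> $(\dagger)$ Let $z\in D$ project to a point with dense forward orbit, and let $N^-,N^+$ be traps at the source and sink of an axis. Then there are $h\in G$ and arbitrarily large $n<n'$ such that $F^nz\in hN^-$ and $F^{n'}z\in hN^+$. Here $h$ may depend on $n,n'$.

Indeed, the open set $N^-\cap F^{-k}N^+$ is nonempty for some $k\geq1$, and the projected orbit visits its projection infinitely often.

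We will also repeatedly use the fact that two paths in $D$, whose four endpoints on $\partial D$ are distinct and alternate, must meet.

**Lemma 5.** *There is a system for which $X=\bigcup c_i$ is connected.*

*Proof.* Start with the system constructed above. Let $x\in M$ have a dense forward orbit, and let $\tilde x\in D$ be a lift.

Take two axes that meet transversally, and traps $R(a),L(b)$ and $R(a'),L(b')$ at their endpoints, with pairwise disjoint closures. A transverse path from $a$ to $b$ and a transverse path from $a'$ to $b'$ both avoid the four traps. Since the endpoints of the axes alternate, these paths meet, on some leaf $\psi$. If the pairs $a,a'$ and $b,b'$ had the same order relative to $\psi$, we could join $a$ to $b$ and $a'$ to $b'$ by disjoint arcs outside the traps, which is impossible. So the two paths cross.

By $(\dagger)$, the trajectory of $\tilde x$ therefore crosses one of its translates. Let $\ell$ and $U$ be given by Lemma 3.

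For each $i$, choose a lift $\tilde c_i$ of $c_i$ and an axis meeting it transversally. At the source and sink of that axis, choose traps $R(a_i)$ and $L(b_i)$ whose closures lie strictly on opposite sides of $\tilde c_i$. By $(\dagger)$, we may translate each of these configurations by an element of $G$ so that the orbit of $\tilde x$ passes from $R(a_i)$ to $L(b_i)$ after time $\ell$. Choose a return $(\tilde x,n,T)$ to $U$ such that all these passages end before time $n-\ell$.

Lemma 3 gives $z_0$ with $F^rz_0=Wz_0$ whose trajectory meets every $a_i$ and every $b_i$. So $W^{-k}z_0\in R(a_i)$ and $W^kz_0\in L(b_i)$ for large $k$. Hence $W$ is hyperbolic, and its axis meets every $\tilde c_i$ transversally.

Add this periodic orbit to the system. Then $X$ is connected and (S2) holds. Property (S1) persists because 0 is interior to the convex hull of the old classes. ∎

Fix such a system. Then $X$ is a finite graph in $S$. Its edges are oriented by the geodesics. There is no conflict of orientations, since by Lemma 4 no two axes are opposite. Let $\tilde X\subset\tilde S$ be the preimage of $X$.

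**Lemma 6.** *Any point of $\tilde X$ can be joined to any other by a directed path in $\tilde X$.*

*Proof.* By (S1), a simple closed curve disjoint from $X$ has zero intersection number with every class, so it separates $S$. The connected graph $X$ lies on one side, and that side carries all the homology of $S$. So the other side is a disc. It follows that all faces of $X$ are discs. Thus $\tilde X$ is the 1-skeleton of a cell decomposition of $\tilde S$, and it is connected.

The cycle $\sum k_ic_i$ gives every edge positive weight, and it bounds a cellular 2-chain. Lifting the coefficients of this chain gives a function $\eta$ on the faces of $\tilde X$. It takes finitely many values, and it is strictly larger on the left of each edge than on the right.

Let $Y$ be the set of vertices reachable by directed paths from a given vertex. Suppose that $Y$ does not contain all vertices. Then there are edges between $Y$ and its complement, and they all point into $Y$. Among them, choose an edge $e$ whose left face $\Phi$ has the largest value of $\eta$.

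Walk around $\partial\Phi$, keeping $\Phi$ on the left. The walk enters $Y$ along $e$, so it leaves $Y$ along some edge $e'$, which it must traverse backwards. Then $\Phi$ is the right face of $e'$, and the left face of $e'$ has a larger value of $\eta$. This contradicts the choice of $e$. ∎

### 5.2. Stretching arcs

For a compact arc $K\subset D$, let $Z^+(K)$ be the set of sinks $u$ such that the forward orbit of $K$ meets every trap at $u$. Define $Z^-(K)$ in the same way, with sources and backward orbits. If $F^nK$ meets a trap at a sink, then so do all later iterates.

The next proof is a variant of the separation argument behind (F1).

**Lemma 7.**

1. *Suppose that the forward orbit of $K$ meets traps $N_1,N_2$ at sinks $u_1,u_2$. Let $\beta$ be an axis whose endpoints separate $u_1$ from $u_2$ in $\partial D$ and lie outside $\overline{N_1}\cup\overline{N_2}$. Then $\beta^+\in Z^+(K)$.*
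2. *If two points of $Z^+(K)$ separate two points of $Z^-(K')$ in $\partial D$, then $F^nK\cap K'\ne\emptyset$ for all large $n$.*

*Proof.* (1) Let $N^\pm$ be arbitrarily small traps at $\beta^\pm$, disjoint from $K\cup N_1\cup N_2$. For large $n$, the sets
$$N_1\cup F^nK\cup N_2\qquad\text{and}\qquad N^-\cup F^{-n}N^+$$
are path connected. The first contains a path from $u_1$ to $u_2$. The second contains a path from $\beta^-$ to $\beta^+$, since $N^+\subset F^{-n}N^+$. So the two sets meet.

By the invariance of traps, $N^-$ misses the first set, and $F^{-n}N^+$ misses $N_1\cup N_2$. Hence $F^{2n}K$ meets $N^+$.

(2) Choose pairwise disjoint traps $N_1,N_2$ at the two sinks and $N_1',N_2'$ at the two sources, all disjoint from $K\cup K'$. For all large $n$ and $n'$, the path-connected sets
$$N_1\cup F^nK\cup N_2\qquad\text{and}\qquad N_1'\cup F^{-n'}K'\cup N_2'$$
meet. By the invariance of traps, they can meet only in $F^nK\cap F^{-n'}K'$. ∎

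**Lemma 8.** *Every nonempty open set $V\subset D$ contains a compact arc $K$ such that the interior of $\operatorname{conv}Z^+(K)$ meets an axis. The same statement holds for $Z^-$.*

*Proof.* We treat $Z^+$; for $Z^-$, reverse time. We may assume that $V$ is an open disc, relatively compact in $D$. Choose $z\in V$ projecting to a point with dense forward orbit.

**Step 1: the orbit of $z$ converges.** Fix an axis $\beta$. Choose three axes $\beta_1,\beta_2,\beta_3$, with disjoint closures, that meet $\beta$ transversally in this order. They can be obtained by translating a single axis along $\beta$. Let $\Delta\subset\overline D$ be the closed half-disc bounded by $\beta_1$ that contains $\beta^+$. Let $N$ be a trap at $\beta^+$ whose closure lies strictly beyond $\beta_3$.

Apply $(\dagger)$ to smaller and smaller traps at $\beta^\pm$, and recall that traps at sources are backward invariant. We obtain $h_k\in G$, and traps $N_k\subset N$ shrinking to $\beta^+$, such that $h_k^{-1}z\to\beta^-$ and the forward orbit of $z$ enters $h_kN_k$.

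Pass to a subsequence so that $h_kz\to\xi\in\partial D$. By the convergence property of hyperbolic isometries, $h_k\to\xi$ uniformly on compact subsets of $\overline D\setminus\{\beta^-\}$. In particular,
$$h_k\Delta\to\{\xi\}.\tag{2}$$
For each $k$, the orbit of $z$ eventually stays in $h_kN_k\subset h_k\Delta$. So $F^nz\to\xi$, and $\xi$ does not depend on the choice of $\beta$. Moreover $h_k^{-1}\xi\in\overline{N_k}$, so $h_k^{-1}\xi\to\beta^+$.

**Step 2: $\xi$ has trivial stabilizer in $G$.** Suppose that $T\neq1$ fixes $\xi$. Then $T$ moves the points of the geodesic ray $[z,\xi)$ a bounded hyperbolic distance. The rays $h_k^{-1}[z,\xi)$ converge to $\beta$. So the elements $h_k^{-1}Th_k$ move a given point of $\beta$ a bounded distance. By discreteness, along a subsequence they all equal one element $T'\ne1$.

This element has at most two fixed points on $\partial D$, and it fixes the points $h_k^{-1}\xi$, which converge to $\beta^+$. Hence $\xi=h_k\beta^+$ for some $k$.

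Since $\beta$ was arbitrary, $\xi$ is an endpoint of a lift of every $c_i$. By (S1), at least two of the $c_i$ have different images. This is a contradiction, because distinct axes of a discrete group have no common endpoint.

**Step 3: choice of $K$.** The orbit of $z$ visits $GV$ infinitely often, but by Step 1 it eventually stays outside $V$. So $F^nz\in TV$ for some $n\ge1$ and some $T\ne1$. Let $K\subset V$ be a compact arc containing $z$ and $T^{-1}F^nz$.

For every $k$, the forward orbit of $K$ meets the traps $h_kN$ and $T^{-1}h_kN$. By (2) and Step 2, the half-discs $h_k\Delta$ and $T^{-1}h_k\Delta$ are disjoint for large $k$. For such $k$, each of the axes $h_k\beta_1,h_k\beta_2,h_k\beta_3$ separates the closures of the two traps. By Lemma 7(1), their three sinks belong to $Z^+(K)$.

The axis $h_k\beta_2$ ends at one of these three points and separates the other two. So it meets the interior of the triangle they span. ∎

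### 5.3. Conclusion

Let $\pi:D\to\tilde S$ be a lift of the projection $D\to M\subset S$, so that $\pi F=\tilde f\pi$. The preimage $M'$ of $M$ in $\tilde S$ is dense. It is also connected, since each of its components meets the connected graph $\tilde X\subset M'$. So $\pi$ is the universal covering of $M'$.

Let $O,O'\subset\tilde S$ be nonempty open sets. By Lemma 8, there are compact arcs $K\subset\pi^{-1}(O)$ and $K'\subset\pi^{-1}(O')$, and points $y,y'$ lying on axes, such that
$$y\in\Omega:=\operatorname{int}\operatorname{conv}Z^+(K),\qquad y'\in\operatorname{conv}Z^-(K').$$

An axis through a point of $\Omega$ has points of $Z^+(K)$ strictly on both sides. By Lemma 7(1), applied with small traps at two such points, its sink belongs to $Z^+(K)$. By convexity, its forward ray from the given point stays in $\Omega$. Therefore every directed path along axes that starts in $\Omega$ stays in $\Omega$.

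By Lemma 6, there is a directed path in $\tilde X$ from $\pi(y)$ to $\pi(y')$. Its lift starting at $y$ ends at $hy'$, for some $h\in G$ with $\pi h=\pi$. Hence
$$hy'\in\operatorname{conv}Z^+(K)\cap\operatorname{conv}Z^-(hK').$$

By Lemma 4, the sets $Z^+(K)$ and $Z^-(hK')$ are disjoint. Choose finite subsets of them whose convex hulls both contain $hy'$. These subsets cannot lie in two disjoint arcs of $\partial D$. So two points of the first separate two points of the second.

Lemma 7(2) now gives $F^nK\cap hK'\neq\emptyset$ for all large $n$. Applying $\pi$, we get
$$\tilde f^n(O)\cap O'\ne\emptyset\quad\text{for all large }n.$$
Thus $\tilde f$ is topologically mixing, and Theorem B is proved. ∎

## References

[AJ] S. Addas-Zanata, B. de Paula Jacoia, *A condition that implies full homotopical complexity of orbits*, arXiv:1804.04505.

[AP] S. Alpern, V. S. Prasad, *Typical transitivity for lifts of rotationless annulus or torus homeomorphisms*, Bull. London Math. Soc. 27 (1995).

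[BCL] F. Béguin, S. Crovisier, F. Le Roux, *Fixed point sets of isotopies on surfaces*, J. Eur. Math. Soc. 22 (2020).

[Bo] P. Boyland, *Transitivity of surface dynamics lifted to Abelian covers*, Ergodic Theory Dynam. Systems 29 (2009).

[Fr] J. Franks, *Realizing rotation vectors for torus homeomorphisms*, Trans. Amer. Math. Soc. 311 (1989).

[GH] W. Gottschalk, G. Hedlund, *Topological Dynamics*, AMS Colloquium Publications 36, 1955.

[GKT] N. Guelman, A. Koropecki, F. A. Tal, *Rotation sets with nonempty interior and transitivity in the universal covering*, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1208.0859.

[GM] P.-A. Guihéneuf, E. Militon, *Hyperbolic isometries of the fine curve graph of higher genus surfaces*, arXiv:2311.01087.

[GT] A. García-Sassi, F. A. Tal, *Essential factors for surface homeomorphisms*, arXiv:2610.16743.

[Gu] P.-A. Guihéneuf, *Surface homeomorphisms with big rotation set*, arXiv:2511.15220.

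[LC] P. Le Calvez, *Une version feuilletée équivariante du théorème de translation de Brouwer*, Publ. Math. IHÉS 102 (2005).

[Le] G. Lellouch, *Sur les ensembles de rotation des homéomorphismes de surface en genre ≥ 2*, doctoral thesis, Sorbonne Université, 2019.

[LT1] P. Le Calvez, F. A. Tal, *Forcing theory for transverse trajectories of surface homeomorphisms*, Invent. Math. 212 (2018); arXiv:1503.09127.

[LT2] P. Le Calvez, F. A. Tal, *Topological horseshoes for surface homeomorphisms*, Duke Math. J. 171 (2022); arXiv:1803.04557.

[Ta] F. A. Tal, *Transitivity and rotation sets with nonempty interior for homeomorphisms of the 2-torus*, Proc. Amer. Math. Soc. 140 (2012); arXiv:1012.0909.
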